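\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,latexsym,amsmath,amsthm}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\phi{\varphi}
\def\normO{\triangleleft_O}
\def\C{{\rm C}}
\def\N{{\rm N}}
\def\m{{\mathfrak m}}
\def\cB{{\mathcal B}}
\def\Sym{{\rm Sym}}
\newenvironment{result}[1]{\begin{description}\item[#1]\itshape}{\end{description}}
\newcommand{\heading}[1]{\bigskip\centerline{#1}\nobreak\medskip}

\begin{document}

\centerline{PROFINITE GROUPS WITH FEW CONJUGACY CLASSES}

\centerline{OF ELEMENTS OF INFINITE ORDER ARE PERIODIC}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent ABSTRACT. \
It is proved that a profinite group which has an element of infinite order has at least $2^{\aleph_0}$ conjugacy classes of such elements, and that the same holds for $p$-elements, for every prime $p$. This confirms a conjecture of J.~S.~Wilson.}

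\heading{1.\ INTRODUCTION}

Jaikin-Zapirain and Nikolov \cite{jzn} showed that an infinite compact Hausdorff group has uncountably many conjugacy classes. In \cite{inforder}, Wilson counted only the classes of elements of infinite order. He proved that a \emph{finitely generated} profinite group with fewer than $2^{\aleph_0}$ such classes is finite, and conjectured that the natural extension to arbitrary profinite groups is true. We prove this conjecture.

\begin{result}{Theorem A.}
Let $G$ be a profinite group, or more generally a compact Hausdorff group. If $G$ has fewer than $2^{\aleph_0}$ conjugacy classes of elements of infinite order, then $G$ is a torsion group.
\end{result}

The group $\ZZ_p$ shows that the cardinal cannot be increased. Compact torsion groups are locally finite, by Zelmanov's theorem \cite{efim}, and so Theorem A contains the main result of \cite{inforder}. In view of a recent preprint of Peng and Yang \cite{py}, one can add that $G$ has finite exponent; our proofs do not depend on that result.

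Theorem A is a consequence of a statement about a single prime $p$. As in \cite{inforder}, a $p$-\emph{element} is an element that topologically generates a pro-$p$ group, and it is a $p^\infty$-\emph{element} if its order is infinite.

\begin{result}{Theorem B.}
Let $G$ be a profinite group and $p$ any prime. If $G$ has fewer than $2^{\aleph_0}$ conjugacy classes of $p^\infty$-elements, then the $p$-Sylow subgroups of $G$ are torsion groups.
\end{result}

This was also conjectured in \cite{inforder}, and it was proved there when $p$ is odd and the $p$-Sylow subgroups are finitely generated.

The obstacle identified in \cite{inforder} is that density of the torsion elements is lost on passing to finitely generated subgroups. We use instead a relation that survives this passage. In a counterexample, an element $x$ of infinite order is conjugate to many of its powers, so that $x^y=x^\lambda$ for some $y$ and some $\lambda>1$. The same applies to $y$, and so on. Theorem C, in Section 3, shows that under a finiteness condition long chains of this kind are incompatible with a coset of finite exponent. Section 2 supplies the finiteness condition.

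Several ideas are borrowed. The alternative between cosets of finite exponent and cosets of conjugates, and the use of Hall's theorem on cosets, come from \cite{fewccls,inforder}. Lemma 2.4 is modelled on \cite[Lemma 2.2]{py}. Coset identities were linearized by Wilson and Zelmanov \cite{wz}, and the first-order form used in Lemma 3.2 is also exploited in \cite{py}. The ideal of finite codimension generated by part of an identity plays a role in \cite[Section 6]{efim2017}. Lemma 3.1 is Razmyslov's estimate for codimensions \cite{razm}, with an automorphism added (cf.\ \cite{bz}), and the counting argument of Lemma 3.3 is in the manner of Amitsur and Regev \cite{ar}.

\heading{2.\ PRELIMINARIES; COSETS OF FINITE EXPONENT}

Our reference for profinite groups is \cite{book}, and $N\normO G$ means that $N$ is an open normal subgroup of $G$. Subgroups are closed and generation is topological, unless the contrary is stated. We write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$, and $[M,{}_tK]$ for $[M,K,\dots,K]$ with $t$ copies of $K$. The conjugacy class of $x$ is $x^G$; it is a closed set. We recall that $p$-elements of continuous images lift to $p$-elements, and that finitely generated torsion pro-$p$ groups are finite \cite{efim}.

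\begin{result}{Lemma 2.1.}
Let $G$ be a countably based profinite group.

{\rm(a)} If $G$ has fewer than $2^{\aleph_0}$ classes of $p^\infty$-elements, then it has only countably many.

{\rm(b)} Let $Y$ be a pro-$p$ subgroup whose elements of infinite order lie in countably many $G$-classes. Then there are $t\in Y$ and $N\normO G$ such that either $(N\cap Y)t$ has finite exponent, or $t$ has infinite order and $(N\cap Y)t\subseteq t^G$.
\end{result}

\begin{proof}
The classes of $G$ form a compact metrizable space, the inverse limit of the sets of classes of the finite images. The classes of $p^\infty$-elements form a $G_\delta$ subset, and an uncountable $G_\delta$ subset contains a Cantor set. This gives (a). For (b), apply Baire's theorem to the cover of $Y$ by the sets $\{y\mid y^{p^n}=1\}$ and the intersections of $Y$ with the given classes.
\end{proof}

\begin{result}{Lemma 2.2.}
Let $G$ be profinite, $P$ a $p$-Sylow subgroup, $N\normO G$ and $t\in P$. If $(N\cap P)t\subseteq t^G$, then $t$ has order at most $|G:N|$.
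\end{result}

\begin{proof}
We may suppose that $G$ is finite. Let $C/N$ be the centralizer of $Nt$ in $G/N$. By Sylow's theorem in $NP$, each $p$-element of $Nt$ is $N$-conjugate to an element of $(N\cap P)t$. So the $p$-elements of $Nt$ form one $C$-class, of size $|C:\C_G(t)|$. By \cite[Theorem III]{hall}, the number of $p$-elements in a coset of $N$ is divisible by the $p$-part $|N|_p$ of $|N|$. Hence $|\C_G(t)|_p\leq|C:N|$, and $t\in\C_G(t)$.
\end{proof}

\begin{result}{Lemma 2.3.}
Let $O$ be an orbit in a continuous action of a countably based profinite group $G$ on a profinite space. With respect to Haar measure, almost every element of $G$ fixes only finitely many points of $O$.
\end{result}

\begin{proof}
Write $O$ as the inverse limit of a sequence of finite transitive $G$-sets $O_i$, and let $f_i(g)$ be the number of fixed points of $g$ in $O_i$. Each $f_i$ has integral $1$, so $\liminf f_i$ is finite almost everywhere by Fatou's lemma. If $g$ fixes infinitely many points of $O$ then $f_i(g)\to\infty$.
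\end{proof}

We call $(G,K)$ a \emph{bad pair} if $G$ is a countably based profinite group, $K$ is a normal pro-$p$ subgroup, and

\smallskip
\ (i) $K$ has elements of infinite order, and they lie in countably many $G$-classes;

(ii) $G/K$ has no $p^\infty$-elements.
\smallskip

\noindent It is \emph{minimal} if $K/M$ is a torsion group for every non-torsion normal subgroup $M$ of $G$ contained in $K$. Our aim is to show that bad pairs do not exist.

\begin{result}{Lemma 2.4.}
Every bad pair $(G,K)$ has a quotient $(G/R,K/R)$ that is a minimal bad pair.
\end{result}

\begin{proof}
Otherwise $K$ contains normal subgroups $1=R_0<R_1<\cdots$ of $G$ such that no $R_i/R_{i-1}$ is a torsion group. Choose inductively an element $z_i\in R_i\cap L_1\cap\dots\cap L_{i-1}$ of infinite order modulo $R_{i-1}$, and then $L_i\normO G$ containing $R_{i-1}$ such that $z_i$ has order greater than $i$ modulo $L_i$. Thus $z_j\in L_i$ whenever $j\neq i$. By compactness, for each set $\Sigma$ of indices there is an element of $K$ congruent modulo $L_i$ to $z_i$ for $i\in\Sigma$ and to $1$ for $i\notin\Sigma$. The infinite sets $\Sigma$ give uncountably many non-conjugate elements of infinite order, contrary to (i).
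\end{proof}

\begin{result}{Lemma 2.5.}
Let $(G,K)$ be a bad pair and $M$ a normal subgroup of $G$ contained in $K$. Suppose that $(N\cap M)t\subseteq t^G$ for some $N\normO G$ and some $t\in M$ of infinite order. Then there is a bad pair whose first member is a pro-$p$ group.
\end{result}

\begin{proof}
Put $M_0=N\cap M$, and let $G_0$ be the stabilizer of $M_0t$ under conjugation. It is open, contains $M_0t$ and is transitive on $M_0t$, and $(G_0,K\cap G_0)$ is a bad pair. Let $\ell_1,\ell_2,\dots$ be the primes other than $p$. We construct subgroups $G_0\geq G_1\geq\cdots$ such that $G_j$ contains $t$ and is transitive on $Y_j=(M_0\cap G_j)t$.

Given $G_{j-1}$, let $Q_j$ be an $\ell_j$-Sylow subgroup of it. As $Y_{j-1}$ is an inverse limit of $G_{j-1}$-sets of $p$-power size, $Q_j$ fixes a point of $Y_{j-1}$, and by transitivity we can choose $Q_j$ to fix $t$. Let $G_j=\N_{G_{j-1}}(Q_j)$. Then $[K\cap G_j,Q_j]\leq K\cap Q_j=1$. If $u,u^g\in K\cap G_j$ with $g\in G_{j-1}$, then $Q_j$ and $Q_j^g$ are Sylow subgroups of $\C_{G_{j-1}}(u^g)$, and it follows that $u,u^g$ are conjugate in $G_j$. In particular $G_j$ is transitive on $Y_j$.

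Let $G_\infty=\bigcap G_j$ and $K_\infty=K\cap G_\infty$, so that $t\in K_\infty$. By compactness, elements of $K_\infty$ that are conjugate in $G_0$ are conjugate in $G_\infty$. Every $\ell_j$-element of $G_\infty$ lies in $Q_j$ and so centralizes $K_\infty$. Hence $G_\infty=P\,\C_{G_\infty}(K_\infty)$ for a $p$-Sylow subgroup $P$ of $G_\infty$. Since $P/K_\infty$ embeds in $G/K$, the pair $(P,K_\infty)$ is bad.
\end{proof}

The next result is our substitute for finite generation.

\begin{result}{Proposition 2.6.}
If there is a bad pair, then there are a bad pair $(G,K)$ and a normal pro-$p$ subgroup $S\geq K$ of $G$ with the following properties.

{\rm(a)} Some coset of an open subgroup of $S$ has finite exponent.

{\rm(b)} For each $x\in K$ of infinite order there is a finite set $X\subseteq x^G$ such that, in every finitely generated subgroup $H$ of $S$ containing $X$, the normal closure of $X$ is open.
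\end{result}

\begin{proof}
We distinguish two cases. In Case I there is a bad pair with $G$ a pro-$p$ group; by Lemma 2.4 we take it to be minimal, and we put $S=G$. In Case II there is no such pair; we take any minimal bad pair and put $S=K$. In Case II, Lemmas 2.1(b) and 2.5 show that every normal subgroup of $G$ contained in $K$ has a relatively open coset of finite exponent.

(a) Only Case I needs proof. The group $G$ is covered by the sets $\{g\mid g^{p^n}=1\}$ and the sets $\{g\mid g^{p^n}\in O\}$, where $O$ runs through the classes of elements of infinite order in $K$. An element of a set of the second kind centralizes uncountably many elements of infinite order in $K$, and therefore infinitely many in some one class. By Lemma 2.3 these closed sets have measure zero, and so they have empty interior. Now (a) follows from Baire's theorem.

(b) Let $\Gamma$ be the abstract group generated by $x^G$, and let $M$ be its closure. By minimality, $S/M_1$ is a torsion group for each non-torsion normal subgroup $M_1$ of $G$ contained in $M$. If $M$ is finitely generated, it is generated by a finite set $X\subseteq x^G$, and each quotient $H/M$ is finite by Zelmanov's theorem. So suppose that $M$ is not finitely generated.

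We claim that, for some $M_1$ as above and some $z\in\Gamma$, all elements of $M_1z$ have finite order. This is clear if $M$ has a relatively open coset of finite exponent. If it has none, then we are in Case I, and by Lemma 2.1(b) some $G$-class contains a non-empty open subset of $M$. This class meets $\Gamma$ and so lies in $\Gamma$. Therefore $\Gamma$ is open and dense in $M$, and $\Gamma=M$.

Let $M_1$ be the Frattini subgroup of $M$; it is not a torsion group. Each $g\in G$ acts on the infinite elementary abelian group $V=M/M_1$ with finite $p$-power order. Thus $g-1$ is nilpotent on $V$, and its kernel is an infinite compact group, hence uncountable. If $G$ had only countably many orbits on $V$, then every $g$ would fix infinitely many points of some orbit, contrary to Lemma 2.3. But the cosets of $M_1$ in $M$ that contain elements of infinite order fall into countably many orbits. The claim follows.

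Choose a finite set $X\subseteq x^G$ with $z\in\langle X\rangle$, and let $H$ be as in (b). Each $h\in H$ has a power $h^e$ in $M_1$, with $e\geq1$, and $h^ez$ has finite order. So the quotient of $H$ by the normal closure of $X$ is a finitely generated torsion pro-$p$ group, and is finite.
\end{proof}

A \emph{chain} of length $l$ is a sequence of elements $x_1,\dots,x_l$ such that, for some integer $\lambda>1$ with $\lambda\equiv1\pmod{p^2}$,
$$x_i^{\,x_{i+1}}=x_i^{\lambda}\qquad(1\leq i<l).$$

\begin{result}{Lemma 2.7.}
Let $(G,K)$ be a bad pair and $K_0$ an open subgroup of $K$. Each element $x\in K_0$ of infinite order is the first term of chains in $K_0$ of all lengths.
\end{result}

\begin{proof}
The generators of $\langle x\rangle$ lie in countably many $G$-classes. So the image of $\N_G(\langle x\rangle)$ in ${\rm Aut}\langle x\rangle=\ZZ_p^\times$ has countable index, and is open. Lift a $p^\infty$-element of this image to a $p$-element of the normalizer, and take a power lying in $K_0$. We obtain $y\in K_0$ inducing on $\langle x\rangle$ an automorphism of infinite order.

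Repeating this gives $y_1=x,y_2,\dots,y_l$ in $K_0$ such that $\langle y_{i+1}\rangle$ induces an open group of automorphisms of $\langle y_i\rangle\cong\ZZ_p$. For large $c$ all of these open groups contain $\lambda=1+p^c$. Put $x_1=x$, and choose $x_{i+1}\in\langle y_{i+1}\rangle$ inducing $\lambda$ on $\langle y_i\rangle$.
\end{proof}

\heading{3.\ CHAINS IN COMPLETED GROUP ALGEBRAS}

In this section, ideals of profinite algebras, and their products, are taken to be closed. We prove the following result.

\begin{result}{Theorem C.}
For each power $q>1$ of $p$ there is an integer $l$ with the following property. Let $H$ be a pro-$p$ group, $N$ a normal subgroup, and $U$ a non-empty union of cosets of $N$ with $u^q=1$ for all $u\in U$. Let $A$ be a continuous quotient of $\FF_p[[H]]$, let $m\geq1$, and suppose that

{\rm(i)} $(u-1)^m=0$ in $A$ for all $u\in U$, and

{\rm(ii)} the ideal of $A$ generated by all $(u-1)^{m-1}$ with $u\in U$ has finite codimension.

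\noindent Then the first term of every chain of length $l$ in $N$ has finite order in $A$.
\end{result}

We begin with a combinatorial lemma. Let $R$ be an associative $\FF_p$-algebra and $L$ a Lie subalgebra, normalized by a unit $a$ with $a^q=1$. A \emph{monomial} of degree $n$ is a map $L^n\to R$ of the form
$$(v_1,\dots,v_n)\mapsto v_{\sigma1}^{a^{j_1}}\cdots v_{\sigma n}^{a^{j_n}}\qquad(\sigma\in\Sym(n)),$$
and we say that it has \emph{word} $\sigma1\ldots\sigma n$.

\begin{result}{Lemma 3.1.}
Suppose that $v_1\cdots v_q$ is a linear combination of monomials of degree $q$ with words other than $12\ldots q$. Then the monomials of degree $n$ span a space of dimension at most $q^nb_n$, where the $b_n$ depend only on $q$ and $n$, and $\sum b_nz^n/n!$ is an entire function.
\end{result}

\begin{proof}
A \emph{block} is a non-empty word whose first letter is its largest. A word is $k$-\emph{reducible} if it contains $k$ consecutive blocks with decreasing first letters.

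Consider a monomial containing consecutive factors $u_1,\dots,u_q$ whose words are such blocks. Let $[u_i]$ be the left-normed Lie product of the entries of $u_i$. It is the sum of $u_i$ and terms beginning with smaller letters. Hence $u_1\cdots u_q-[u_1]\cdots[u_q]$ is a combination of terms with lexicographically smaller words. So is $[u_1]\cdots[u_q]$, as we see by applying the hypothesis to the elements $[u_i]$ of $L$. The monomials whose words are not $q$-reducible therefore span all monomials.

Let $b_{k,n}$ be the number of arrangements of $1,\dots,n$ that are not $k$-reducible. If $k\geq2$ and $w'nw''$ is one of them, then $w'$ is not $k$-reducible and $w''$ is not $(k-1)$-reducible. Thus
$$b_{k,n}\leq\sum_{i=0}^{n-1}\binom{n-1}{i}b_{k,i}\,b_{k-1,n-1-i}.$$
So $\sum_n b_{k,n}z^n/n!$ is dominated coefficientwise by $F_k$, where $F_1=1$ and $F_k=\exp\int_0^zF_{k-1}$. These functions are entire, and we take $b_n=b_{q,n}$.
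\end{proof}

From now on we assume the hypotheses of Theorem C. We may suppose that $A\neq0$ and replace $H,N,U$ by their images in $A$. Fix $a\in U$ and an integer $r\geq1$ that bounds the codimension in (ii), and let $\m$ be the maximal ideal of $A$. For $M\triangleleft H$, let $I(M)$ be the ideal generated by $M-1$.

In the next three lemmas $A$ is finite, $M$ is a normal subgroup of $H$ contained in $N$, and $I=I(M)$. We work in the graded algebra $R=\bigoplus_{i\geq0}I^i/I^{i+1}$. The map $z\mapsto z-1+I^{i+1}$ is a homomorphism on $M\cap(1+I^i)$ for $i\geq1$. Its image $L_i$ is an $H$-invariant subspace, and $L=\bigoplus L_i$ is a Lie subalgebra of $R$. Put $V=L_1$.

\begin{result}{Lemma 3.2.}
{\rm(a)} There are $g_1,\dots,g_r\in H$ with the following property: for each $w\in A$ there are $w_1,\dots,w_r\in A$ such that $wv=\sum v^{g_i}w_i$ for all $v\in V$.

{\rm(b)} Let $M$ and $M_e$ be the normal closures in $H$ of $z$ and $z^{p^e}$. Then
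$$I(M)^{rp^e}\subseteq I(M_e)+I([M,M]).$$
\end{result}

\begin{proof}
(a) Let $\cB$ be the $A$-bimodule of maps $V\to I/I^2$ generated by the inclusion map $\iota$. Let $u\in U$ and $z\in M$. Then $uz\in U$ and $uz-1=(u-1)+u(z-1)$. Expanding $(uz-1)^m=0$ modulo $I^2$ and cancelling $u$, we obtain
$$\sum_{i=0}^{m-1}(u-1)^i\,v\,(u-1)^{m-1-i}=0\qquad(v\in V).$$
Replacing $v$ by $gvg^{-1}$, we see that $(u-1)^{m-1}g\,\iota\in\cB\m$ for all $g\in H$. So the left module $\cB/\cB\m$, which is generated by the image of $\iota$, is annihilated by the ideal in (ii). It therefore has dimension at most $r$. It is spanned by the images of the maps $g^{-1}\iota g$, and by Nakayama's lemma $r$ of these maps generate $\cB$ as a right module. This proves (a).

(b) The ideal $I$ is generated by $z-1$. By (a) and Nakayama's lemma, $I=\sum Z_iA$ with $Z_i=z^{g_i}-1$. Hence $I^\nu$ is generated as a right ideal by the products of $\nu$ elements $Z_i$. Modulo $I(M_e)+I([M,M])$ the $Z_i$ commute and $Z_i^{p^e}=0$.
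\end{proof}

\begin{result}{Lemma 3.3.}
There is an integer $n\geq2$, depending only on $q$ and $r$, and there are $c_\sigma\in\FF_p$ with $c_1=1$, such that
$$\sum_{\sigma\in\Sym(n)}c_\sigma\,w_0v_{\sigma1}w_1v_{\sigma2}\cdots w_{n-1}v_{\sigma n}w_n=0$$
in $R$ for all $v_i\in V$ and $w_i\in A$.
\end{result}

\begin{proof}
First we verify the hypothesis of Lemma 3.1. For $1\leq i\leq q$ let $z_i=1+Z_i\in M\cap(1+I^{d_i})$. For $\Sigma\subseteq\{1,\dots,q\}$ let $z_\Sigma$ be the product of the $z_i$ with $i\in\Sigma$, in decreasing order of $i$. Each $(az_\Sigma)^q$ equals $1$, so that $\sum(-1)^{|\Sigma|}(az_\Sigma)^q=0$. This says that the terms in the expansion of
$$\big(a(1+Z_q)\cdots(1+Z_1)\big)^q$$
that involve every $Z_i$ have sum zero. Those with a repeated $Z_i$ lie in $I^{d_1+\dots+d_q+1}$. Among the others, only $aZ_1aZ_2\cdots aZ_q$ has the $Z_i$ in increasing order. Move the factors $a$ to the right, use $a^q=1$, and replace each $z_i$ by $z_i^{a^i}$. This gives the required identity for homogeneous elements of $L$, and hence for all elements.

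By Lemma 3.1 we can choose $n\geq2$ with $(qr^2)^nb_n<n!$. For $\sigma\in\Sym(n)$ and ${\bf i}\in\{1,\dots,r\}^n$ define $f_{\sigma,{\bf i}}\colon V^n\to R$ by
$$f_{\sigma,{\bf i}}(v_1,\dots,v_n)=v_{\sigma1}^{g_{i_1}}\cdots v_{\sigma n}^{g_{i_n}}.$$
Each of these maps is a monomial composed with one of $r^n$ substitutions, and so they span a space of dimension at most $r^nq^nb_n$. The $n!$ families $(f_{\sigma,{\bf i}})_{\bf i}$ thus lie in a space of dimension at most $r^{2n}q^nb_n<n!$. Hence there are $c_\sigma$, not all zero, with $\sum_\sigma c_\sigma f_{\sigma,{\bf i}}=0$ for every $\bf i$. After renaming the variables and rescaling we have $c_1=1$.

Finally, applying Lemma 3.2(a) from left to right gives
$$w_0v_1w_1\cdots v_nw_n=\sum_{\bf i}v_1^{g_{i_1}}\cdots v_n^{g_{i_n}}w_{\bf i},$$
with elements $w_{\bf i}\in A$ independent of $v_1,\dots,v_n$. The result follows.
\end{proof}

\begin{result}{Lemma 3.4.}
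For each integer $\lambda>1$ there is a power $d$ of $p$, depending only on $n$ and $\lambda$, with the following property. If $x,y\in H$ satisfy $x^y=x^\lambda$, and $K$ is the normal closure of $x^d$ in $H$, then $I([M,K])^n\subseteq I(M)^{n+1}$.
\end{result}

\begin{proof}
Let $d$ be a power of $p$ at least as large as the multiplicity of $1$ as a root of the non-zero polynomial
$$\Delta(\xi)=\prod_{0\leq s<s'<n}(\xi^{\lambda^{s'}}-\xi^{\lambda^s})\in\FF_p[\xi].$$
Let $T$ be the quotient of $V^{\otimes n}$ by the intersection of the kernels of the maps $v_1\otimes\dots\otimes v_n\mapsto w_0v_1w_1\cdots v_nw_n$, with $w_i\in A$. For $h\in H$, conjugation by $h$ in the $i$th tensor factor induces an operator $h^{(i)}$ on $T$, which we write on the right. Put $\xi_i=x^{(i)}$, and write $v'=v^{x^d}-v$ for $v\in V$. We prove by downward induction on $k$ that in $T$
$$\sum_{\sigma\in\Sym(k)}c_\sigma\,v_{\sigma1}\otimes\dots\otimes v_{\sigma k}\otimes v_{k+1}'\otimes\dots\otimes v_n'=0\qquad\hbox{for all }v_i\in V.\eqno(\ast_k)$$
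Here $\Sym(k)$ is the subgroup of $\Sym(n)$ fixing $k+1,\dots,n$. Lemma 3.3 gives $(\ast_n)$.

Assume $(\ast_k)$ with $k\geq1$, and let $t_i$ be the sum of the terms with $\sigma i=k$. Replacing $v_k$ by $v_k^h$ gives $\sum_{i\leq k}t_ih^{(i)}=0$. In particular
$$\sum_{i\leq k}t_i(y^{-s})^{(i)}\xi_i^{\,j}=0\qquad(s,j\geq0).$$
The $\xi_i$ commute, so we may replace $\xi_i^{\,j}$ here by $f(\xi_i)$, where $f(\tau)=\prod_{i<k}(\tau-\xi_i)$. Only the term with $i=k$ survives. The operator $y^{(k)}$ commutes with the coefficients of $f$, and on multiplying by $(y^s)^{(k)}$ we find that
$$t_kf(\theta_s)=0\qquad\hbox{for all }s\geq0,\hbox{ where }\theta_s=\xi_k^{\lambda^s}.$$
Since $f$ is monic of degree $k-1$, the Vandermonde determinant of $\theta_0,\dots,\theta_{k-1}$ is unchanged when its last column is replaced by the entries $f(\theta_s)$. It therefore annihilates $t_k$, and so does its multiple $\Delta(\xi_k)$. As $\xi_k$ is unipotent, a polynomial in $\xi_k$ that does not vanish at $1$ acts invertibly. Hence $t_k(\xi_k^d-1)=t_k(\xi_k-1)^d=0$, and this is $(\ast_{k-1})$.

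By $(\ast_0)$, the subbimodule of $I/I^2$ generated by the elements $v'$ has $n$th power zero in $R$. The ideal $I([M,K])$ is generated by the elements $[z,x^d]-1$ with $z\in M$, whose images in $I/I^2$ are the elements $v'$. The result follows.
\end{proof}

We now drop the assumption that $A$ is finite. The inclusions in Lemmas 3.2(b) and 3.4 remain valid, because they hold with the same constants in all finite quotients of $A$. For ideals $I,J$ define
$$\delta(J,I)=\inf\{\nu/\mu\mid \nu,\mu\geq1,\ J^\nu\subseteq I^\mu\}.$$
The following inequalities are immediate when their right-hand sides are finite:
$$\delta(J,I)\leq\delta(J,J')\,\delta(J',I),\qquad\delta(J+J',I)\leq\delta(J,I)+\delta(J',I).$$
Moreover $\delta(I(M^{p^e}),I(M))\leq p^{-e}$, where $M^{p^e}$ is generated by the $p^e$th powers in $M$. If $I\subseteq\m$ and $\delta(I,I)<1$, then $I^\nu=I^{\nu+1}$ for some $\nu$, and so $I$ is nilpotent.

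\begin{result}{Lemma 3.5.}
Let $x_1,\dots,x_l$ be a chain in $H$, and let $K_j$ be the normal closure of $x_1^{p^j},\dots,x_{l-1}^{p^j}$. There is a constant $C$ such that
$$\delta\big(I([M,K_j]),I(M)\big)\leq Cp^{-j}$$
for all $j\geq0$ and all normal subgroups $M$ of $H$ contained in $N$.
\end{result}

\begin{proof}
The left-hand side is at most $1$, so we may suppose that $p^j=dp^e$ with $e\geq0$. Fix $i<l$, let $K$ be the normal closure of $g=x_i^d$, and put $M_t=[M,{}_tK]$. By Lemma 3.4, $\delta(I(M_t),I(M))\leq\theta^t$, where $\theta=n/(n+1)$.

Let $z\in M$. We have $[g^{p^e},z]=g^{-p^e}(g[g,z])^{p^e}$. Also $[g,z]\in M_1$, and $\gamma_t(\langle g,[g,z]\rangle)\leq M_t$ for $t\geq2$. The Hall--Petrescu formula \cite[Appendix A]{ddms} therefore gives
$$[g^{p^e},z]\in D=\prod_{t=0}^e(M_{p^t})^{p^{e-t}}.$$
As $D$ is normal in $H$, it contains the commutator of $M$ with the normal closure of $g^{p^e}$. Moreover
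$$\delta(I(D),I(M))\leq p^{-e}\sum_{t\geq0}p^t\theta^{p^t},$$
and the series converges. The lemma follows on summing over $i$.
\end{proof}

\noindent\emph{Proof of Theorem C.}
Define commutator words by $\omega_0(v_1)=v_1$ and
$$\omega_{t+1}(v_1,\dots,v_{t+2})=[\omega_t(v_1,\dots,v_{t+1}),\omega_t(v_2,\dots,v_{t+2})].$$
Thus $\omega_t$ has weight $2^t$, involves $v_1$ exactly once, and takes values in the $t$th derived subgroup or subring. Kreknin's theorem \cite{kreknin} states that a Lie algebra with a fixed-point-free automorphism of order dividing $q$ is soluble, of derived length at most a number $k$ depending only on $q$. Consider Lie rings with an automorphism $\phi$ satisfying
$$1+\phi+\dots+\phi^{q-1}=0.$$
Applying Kreknin's theorem to a free object of this class tensored with $\QQ$, we find an integer $c\geq1$ such that all of these rings satisfy $c\,\omega_k=0$. We put $l=k+2$ and $s=2^k$.

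Let $x_1,\dots,x_l$ be a chain in $N$. For $t\geq0$ let $X_t$ be the normal closure of $x_1^{p^t}$ in $H$. Let $e$ be a large integer, and put
$$j=2e,\qquad\rho_t=\delta(I(X_t),I(X_j))\quad(t\geq j).$$
The $\rho_t$ are at most $1$ and do not increase with $t$. We estimate $\rho_{sj+e}$ from above and from below.

Write $M=X_j$ and $K=K_j$, so that $M\leq K\leq N$. Commutation makes $\bigoplus_{i\geq0}[M,{}_iK]/[M,{}_{i+1}K]$ a module for the Lie ring $\bigoplus_{i\geq1}\gamma_i(K)/\gamma_{i+1}(K)$. The element $a$ induces an automorphism $\phi$ of the split extension. Since $(az)^q=a^q=1$ for all $z\in N$, we have $1+\phi+\dots+\phi^{q-1}=0$. Evaluate $c\,\omega_k$ on the image of $x_1^{p^j}$ in $M/[M,K]$ and the images of $x_2^{p^j},\dots,x_{k+1}^{p^j}$ in $K/[K,K]$. The result is that
$$\omega_k(x_1^{p^j},\dots,x_{k+1}^{p^j})^c\in[M,{}_sK].$$
Now $[x_i^\alpha,x_{i+1}^\beta]=x_i^{\alpha(\lambda^\beta-1)}$, and ${\rm ord}_p(\lambda^\beta-1)={\rm ord}_p(\lambda-1)+{\rm ord}_p\beta$. By induction, $\omega_k(x_1^{p^j},\dots,x_{k+1}^{p^j})=x_1^\alpha$ with
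$${\rm ord}_p\alpha=sj+(s-1)\,{\rm ord}_p(\lambda-1).$$
So for large $e$ we have $X_{sj+e}\leq[M,{}_sK]$, and Lemma 3.5 gives
$$\rho_{sj+e}\leq C^sp^{-2se}.\eqno(1)$$

On the other hand, $[X_t,X_t]\leq[X_t,K_j]$ for $t\geq j$. Lemmas 3.2(b) and 3.5 give
$$\rho_t\leq rp^e(\rho_{t+e}+Cp^{-2e}\rho_t),$$
and so $\rho_t\leq2rp^e\rho_{t+e}$ when $e$ is large. Using this $2s-1$ times, we have
$$\rho_j\leq(2r)^{2s-1}p^{(2s-1)e}\rho_{sj+e}.\eqno(2)$$

By (1) and (2), $\rho_j\leq(2r)^{2s-1}C^sp^{-e}<1$ for large $e$. Thus $I(X_j)$ is nilpotent, and $x_1$ has finite order in $A$.\hfill\qed

\heading{4.\ PROOF OF THEOREMS A AND B}

\begin{result}{Proposition 4.1.}
There are no bad pairs.
\end{result}

\begin{proof}
Suppose otherwise, and take $G,K,S$ as in Proposition 2.6. There are an open subgroup $N$ of $S$, normal in $G$, and a coset $aN$ in $S$ of exponent dividing some power $q>1$ of $p$. Let $U$ be the union of the $G$-conjugates of $aN$.

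For each finitely generated subgroup $H$ of $S$ and each $m\geq0$, let $A_m(H)$ be the quotient of $\FF_p[[H]]$ by the closed ideal generated by all $(u-1)^m$ with $u\in U\cap H$. An inclusion $H\leq H'$ induces a homomorphism $A_m(H)\to A_m(H')$, and each $g\in G$ induces an isomorphism $A_m(H)\to A_m(H^g)$. We have $A_q(H)=\FF_p[[H]]$, while $A_0(H)=0$ if $a\in H$.

Fix $x\in K\cap N$ of infinite order. Let $m$ be least such that $x$ has infinite order in $A_m(H)$ for every finitely generated subgroup $H$ of $S$ containing $x$. Then $1\leq m\leq q$, and some power $z=x^{p^e}$ has image $1$ in $A_{m-1}(H_0)$ for some such subgroup $H_0$. Let $X=\{z^{g_1},\dots,z^{g_t}\}$ be the set given for $z$ by Proposition 2.6(b). By Lemma 2.7 there is a chain in $K\cap N$ with first term $x$ and with the length $l$ required in Theorem C.

Let $H$ be generated by $a$, this chain, and $H_0^{g_1},\dots,H_0^{g_t}$. Every element of $X$ has image $1$ in $A_{m-1}(H)$. So $H$ has finite image in $A_{m-1}(H)$, and this algebra is finite. Theorem C now applies to $H$, $N\cap H$, $U\cap H$ and $A=A_m(H)$. It shows that $x$ has finite order in $A_m(H)$, contrary to the choice of $m$.
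\end{proof}

This proves Theorems A and B for countably based pro-$p$ groups, by Lemma 2.1(a). For the general case we use the following weak form of a result of Wilson (\cite[Lemma 2.5]{fewccls}, \cite[Lemma 4.1]{inforder}), which is derived from \cite{oldcompact}. It is the only point at which we rely on the classification of the finite simple groups.

\begin{result}{Lemma 4.2.}
Let $P$ be a $p$-Sylow subgroup of a profinite group $G$, and suppose that $(N\cap P)t$ has finite exponent for some $N\normO G$ and $t\in P$. Then $G$ has a finite series of closed normal subgroups each of whose factors is a pro-$p$ group, a pro-$p'$ group or a Cartesian product of non-abelian finite simple groups.
\end{result}

\noindent\emph{Proof of Theorem B.}
Suppose that $G$ has a $p^\infty$-element. It retains infinite order in some countably based quotient, which inherits the hypothesis. So we may assume that $G$ is countably based. By Lemma 2.1(a), $G$ has countably many classes of $p^\infty$-elements. By Lemmas 2.1(b) and 2.2, it has a series as in Lemma 4.2. Factor out the largest term of the series modulo which there are still $p^\infty$-elements, and let $K$ be the image of the next term. Then $K$ has $p^\infty$-elements and $G/K$ has none.

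By Proposition 4.1, $K$ is not a pro-$p$ group, and so it is a product of non-abelian finite simple groups. Each simple factor has finitely many conjugates, since an open normal subgroup of $G$ contains all but finitely many factors. Hence $K$ is a Cartesian product of finite normal subgroups of $G$. A $p^\infty$-element of $K$ has a sequence of coordinates of strictly increasing orders. Keeping an infinite subset of these coordinates, and replacing all others by $1$, we obtain $2^{\aleph_0}$ pairwise non-conjugate $p^\infty$-elements. This is a contradiction.\hfill\qed

\medskip
\noindent\emph{Proof of Theorem A.}
Suppose that some continuous finite-dimensional unitary representation of $G$ has infinite image. This image is a compact Lie group and contains a circle. The elements of infinite order in the circle have $2^{\aleph_0}$ different characteristic polynomials, and lifting them contradicts the hypothesis. So $G$ is profinite, by the Peter--Weyl theorem.

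Let $g\in G$. By Theorem B, $\langle g\rangle$ is a Cartesian product of finite cyclic $p$-groups, for distinct primes $p$. If infinitely many of them were non-trivial, then the subproducts over infinite sets of these primes would be $2^{\aleph_0}$ pairwise non-isomorphic infinite procyclic groups. Their generators would be pairwise non-conjugate elements of infinite order. Therefore $g$ has finite order.\hfill\qed

\end{document}
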